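# Minimax variable selection on an arbitrary sparse class

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine, with sharp constants, the minimax risk of variable selection under Hamming loss on an arbitrary set of $s$-sparse vectors in the Gaussian linear model. The design is only required to satisfy a sparse Riesz condition, which includes the sequence model with any known well-conditioned noise covariance. Up to a factor $1\pm\varepsilon$ in the noise level and an explicit remainder, the minimax risk is the largest risk, with no data, of a prior whose tails are lighter than those of the noise. The same formula holds for the quadratic loss. As consequences, we find the threshold of almost full recovery under dependent noise in closed form, and we show that Fano's inequality gives the exact threshold on every class with strong signals of comparable size.

## 1. Introduction

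Sharp results on variable selection are usually obtained one model at a time, by guessing a least favorable prior and a matching selector. The guess relies on independence of the noise and on symmetry of the class. This paper gives a formula that needs neither.

We observe
$$Y=X\theta+\sigma\xi,\tag{1}$$
where $X$ is a known $n\times d$ matrix, $\sigma>0$ and $\xi\sim\mathcal N(0,I_n)$. The sequence model with noise covariance $\sigma^2\Sigma$ corresponds to $X=\Sigma^{-1/2}$. We write $|\cdot|_q$ for the $\ell_q$ norm, and set
$$\Omega=X^\top X,\qquad \langle u,v\rangle=u^\top\Omega v,\qquad \|u\|=|Xu|_2 .$$

Let $S(\theta)$ be the support of $\theta$ and $\eta\in\{0,1\}^d$ its indicator. We call $\theta$ *$s$-sparse* if $|S(\theta)|\le s$. Denote by $\Theta_d(s,a)$ the set of $s$-sparse vectors whose nonzero components are at least $a$ in absolute value, and by $\Theta_d^+(s,a)$ its subset of nonnegative vectors. For a nonempty set $\Theta$ of $s$-sparse vectors, consider the minimax risks
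$$R(\sigma)=\inf_{\hat\eta}\sup_{\theta\in\Theta}\mathbf E_\theta|\hat\eta-\eta|_1,\qquad Q(\sigma)=\inf_{\hat\mu}\sup_{\theta\in\Theta}\mathbf E_\theta|\hat\mu-X\theta|_2^2 .$$
The selectors $\hat\eta$ take values in $\{0,1\}^d$ and may be randomized. *Almost full recovery* means that $R(\sigma)/s\to0$.

For $X=I_d$, Butucea, Ndaoud, Stepanova and Tsybakov [6] bounded $R$ nonasymptotically on $\Theta_d(s,a)$ and $\Theta_d^+(s,a)$. They located the transition to almost full recovery at $a=\sigma\sqrt{2\log(d/s)}$. Their results were refined in [1, 5] and carried to Gaussian random designs in [15].

They also asked how much is gained when the noise is correlated, a question that Hall and Jin [9] had studied for detection. The exponent of the Hamming risk is known when $\Omega$ is sparse and the support is drawn with independent coordinates [11, 12]. This does not give the minimax threshold, since a worst-case support can be arranged so that its components cancel.

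For structured supports and independent noise, sharp thresholds are known for submatrices [4], for priors satisfying an overlap condition [16], and for "uniformly sparse" families of graphs [10]. The closest general result is due to Lee, Pernice, Rajaraman and Zadik [14]. They describe the minimax error for an arbitrary family of sets planted in independent Bernoulli noise, up to a constant factor in the noise density. For the quadratic loss, the constant is classical on the class of all $s$-sparse vectors [7], while entropy methods for general classes give rates only [17].

We treat every set $\Theta$ and every sparse Riesz design at once. Section 2 states the main theorem. Section 3 gives the underlying results on Bayes risks. Section 4 derives explicit phase transitions and answers the question of [6] for almost full recovery. The proofs are in the Appendix.

## 2. Nonasymptotic minimax risk

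By a *prior* we mean a finitely supported probability measure $\pi$ on $\Theta$. We call it *$\tau$-sub-Gaussian* if
$$\mathbf E_\pi\exp\big(z^\top X(\theta-\mathbf E_\pi\theta)\big)\le\exp(\tau^2|z|_2^2/2)\qquad\text{for all }z\in\mathbb R^n .$$
Put $p_j=\pi(\theta_j\ne0)$. With no observation, the best Hamming and quadratic risks under $\pi$ are
$$h(\pi)=\sum_{j=1}^d\min(p_j,1-p_j),\qquad \operatorname{var}(\pi)=\mathbf E_\pi\|\theta-\mathbf E_\pi\theta\|^2 .$$
Define
$$\Psi(\tau)=\sup h(\pi),\qquad \Psi_2(\tau)=\sup\operatorname{var}(\pi),$$
where both suprema are over all $\tau$-sub-Gaussian priors on $\Theta$.

We use the sparse Riesz condition of [19]:
$$\mathrm{SR}(\kappa,K):\qquad \kappa^{-1}|u|_2^2\le\|u\|^2\le\kappa|u|_2^2\quad\text{for all $Ks$-sparse }u .$$
The constant $\kappa$ need not be close to 1. In the sequence model, the condition holds for every $K$ if the eigenvalues of $\Sigma$ lie in $[\kappa^{-1},\kappa]$.

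**Theorem 2.1.** *For any $\varepsilon\in(0,1/2]$ and $\kappa\ge1$ there is $K=K(\varepsilon,\kappa)$ such that, for all $n,d,s,\sigma$ and all $X$ satisfying $\mathrm{SR}(\kappa,K)$, the following holds.*

*(i) For every set $\Theta$ of $s$-sparse vectors,*
$$(1-\varepsilon)\Psi_2((1-\varepsilon)\sigma)-K\sigma^2s\le Q(\sigma)\le(1+\varepsilon)\Psi_2((1+\varepsilon)\sigma)+K\sigma^2s .$$

*(ii) For every $a>0$ and every $\Theta\subseteq\Theta_d(s,a)$,*
$$\Psi((1-\varepsilon)\sigma)-\mathcal E\le R(\sigma)\le\Psi((1+\varepsilon)\sigma)+\mathcal E,\qquad \mathcal E=\frac{\varepsilon\Psi_2(2\sigma)+K\sigma^2s}{a^2}.$$

Thus a nearly least favorable prior can always be chosen sub-Gaussian at the noise level.

To assess the remainder, note that $\Psi_2\le\kappa M^2a^2s$ if $|\theta|_\infty\le Ma$ on $\Theta$. In all cases, a union bound over supports gives $\Psi_2(\tau)\le C\tau^2s\log(ed/s)$. Hence $\mathcal E/s=O(\varepsilon)+o(1)$ as $a/\sigma\to\infty$, provided that either $M$ or $\sigma^2\log(ed/s)/a^2$ stays bounded.

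**Remark 2.1.** The term $\sigma^2s$ cannot be removed. Let $X=I_s$ and let $\Theta$ be the ball of radius $\sigma\sqrt s$. Then $Q(\sigma)\le\sigma^2s/2$, as the estimator $Y/2$ shows. The uniform prior on $\{-\tau,\tau\}^s$ gives $\Psi_2(\tau)\ge\tau^2s$ for $\tau\le\sigma$.

**Remark 2.2.** The theorem gives $R$ to within $o(s)$, so it does not locate the threshold of exact recovery. The upper bounds come from the minimax theorem, and we make no claim about computation or adaptation.

## 3. Extensions to Bayes risks

Fix a prior. Let $I(t)$ be the mutual information between $\theta$ and $Y$, and $D(t)$ the Bayes risk for estimating $X\theta$, when $\sigma^{-2}=t$. Let
$$J(t)=\inf_V\Big\{I(\theta;V)+\frac t2\mathbf E|X\theta-V|_2^2\Big\},$$
where $V$ ranges over random vectors jointly distributed with $\theta$. This is the Lagrangian form of the rate–distortion function of $X\theta$. Comparisons between rate–distortion and Gaussian estimation up to universal factors have recently been used in the theory of majorizing measures; see [18]. For sparse priors, no factor is lost.

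**Theorem 3.1.** *For any $\varepsilon\in(0,1/2]$ and $\kappa\ge1$ there is $K$ such that, under $\mathrm{SR}(\kappa,K)$, every prior on $s$-sparse vectors satisfies*
$$J(t')\le I(t)-\frac{t-t'}2D(t)+\varepsilon tD(t)+Ks,\qquad 0<t'\le t.\tag{2}$$
*In particular, $I(t)\le J(t)\le(1+2\varepsilon)I(t)+Ks$.*

The next theorem says that the data are useless under a sub-Gaussian prior. It contains the lower bounds of Theorem 2.1.

**Theorem 3.2.** *For any $\varepsilon\in(0,1/2]$ and $\kappa\ge1$ there is $K$ such that the following holds under $\mathrm{SR}(\kappa,K)$. Suppose that a prior on $s$-sparse vectors satisfies, for some $c\in\mathbb R^n$ and $b\ge0$,*
$$\log\mathbf E_\pi\exp\big(z^\top(X\theta-c)\big)\le(1-\varepsilon)^2\sigma^2|z|_2^2/2+b\qquad\text{for all }z.\tag{3}$$
*Put $\mathcal E'=\varepsilon\operatorname{var}(\pi)+K\sigma^2(s+b)$. Then its quadratic Bayes risk is at least $\operatorname{var}(\pi)-\mathcal E'$. If $\pi$ is supported on $\Theta_d(s,a)$, its Hamming Bayes risk is at least $h(\pi)-\mathcal E'/a^2$.*

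## 4. Asymptotic analysis. Sharp thresholds

In this section $d\to\infty$, and $n,s,a,\sigma,X,\Theta$ may depend on $d$. We assume $\mathrm{SR}(\kappa,K_d)$ with fixed $\kappa$ and with $K_d\to\infty$ arbitrarily slowly.

### 4.1. Dependent noise and fixed designs

Let $\Theta(s,a)$ stand for either $\Theta_d(s,a)$ or $\Theta_d^+(s,a)$. The least energy with which the $j$th variable can be active is
$$\omega_j=\min\{\|u\|^2:\ u\in\Theta(s,1),\ u_j\ne0\}.$$
Related constrained minima appear in [12]. Let $\omega_{(1)}\le\dots\le\omega_{(d)}$ be the ordered values, and set
$$a_*^2=2\sigma^2\max_{1\le k\le d}\frac{\log(k/s)}{\omega_{(k)}} .$$

**Theorem 4.1.** *Let $\Theta=\Theta(s,a)$, $s\to\infty$ and $d/s\to\infty$. Fix $\varepsilon\in(0,1)$.*

*(i) If $a\ge(1+\varepsilon)a_*$, then $R(\sigma)/s\to0$.*

*(ii) If $a\le(1-\varepsilon)a_*$, then $R(\sigma)/s\to1$.*

No sparsity, decay or stationarity of $\Omega$ is assumed. For a correlation matrix $\Sigma$ we have $1\le\omega_j\le(\Sigma^{-1})_{jj}$. The lower end gives the threshold of [6], and the upper end is the gain found in [9] for detection. The following examples concern $\Theta_d(s,a)$.

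**Example 4.1.** Let $\Sigma_{ij}=\rho^{|i-j|}$ with $0\le\rho<1$. For $u$ vanishing at the two endpoints,
$$(1-\rho^2)\|u\|^2=(1-\rho)^2\sum u_i^2+\rho\sum(u_i-u_{i-1})^2 .$$
Hence $\omega_j=(1+\rho^2)/(1-\rho^2)$ for all but boundedly many $j$, and
$$a_*^2\sim2\sigma^2\,\frac{1-\rho^2}{1+\rho^2}\,\log(d/s).$$
Selection gains as much as detection.

**Example 4.2.** Let $\Sigma$ consist of $2\times2$ blocks with correlation $\rho$. Then $\omega_j=\min\{(1-\rho^2)^{-1},\,2/(1+|\rho|)\}$. The gain peaks at $4/3$ for $|\rho|=1/2$ and then decreases, although $(\Sigma^{-1})_{jj}$ keeps growing.

### 4.2. Sharpness of Fano's inequality

For a finite set $F\subseteq\Theta$, let $\operatorname{rad}(F)$ be the radius of the smallest Euclidean ball containing $XF$. Put
$$\Lambda=\lim_{\gamma\downarrow0}\ \limsup_{d\to\infty}\ \sup_F\frac{2\sigma^2\log|F|}{\operatorname{rad}^2(F)} .$$
The supremum is over all $F\subseteq\Theta$ with $|F|\ge2$ whose supports are at pairwise Hamming distance at least $\gamma s$. It is 0 if there is no such set.

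**Theorem 4.2.** *Let $\Theta\subseteq\Theta_d(s,a)$ be arbitrary, with $|\theta|_\infty\le Ma$ on $\Theta$ for a fixed $M$, and let $a/\sigma\to\infty$. If $\Lambda>1$, then $R(\sigma)/s\not\to0$. If $\Lambda<1$, then $R(\sigma)/s\to0$.*

The first assertion is the usual Fano bound. The second says that its constant is exact for every such class and design.

### 4.3. Structured supports

For independent noise, the whole risk curve has a combinatorial form. Let $\mathcal C$ be any family of $s$-element subsets of $\{1,\dots,d\}$. Call $T$ a *$\lambda$-core* if there is a random $S\in\mathcal C$ that always contains $T$ and satisfies
$$\mathbf P(U\subseteq S)\le e^{-\lambda|U|}\qquad\text{for all $U$ disjoint from }T .$$
This is the spread condition used for sunflowers in [2]. Let $m(\lambda)$ be the largest value of $s-|T|$ over all $\lambda$-cores.

**Theorem 4.3.** *Let $X=I_d$, and let $\Theta$ consist of all $\theta$ with $S(\theta)\in\mathcal C$ and nonzero components in $[a,Ma]$, for a fixed $M\ge1$. If $\lambda=a^2/(2\sigma^2)\to\infty$, then for every fixed $\varepsilon\in(0,1)$,*
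$$m((1+\varepsilon)\lambda)-o(s)\le R(\sigma)\le m((1-\varepsilon)\lambda)+o(s).$$

This is a Gaussian counterpart of the general theorem in [14]. It does not need the uniform sparsity assumed in [10].

## Appendix

We use the minimax theorem for dominated families [13, Chapter 2]: $R$ and $Q$ are the suprema of the Bayes risks over finitely supported priors.

Let $u_A$ be the restriction of $u$ to $A$, and $P_A$ the projector onto the span of the columns of $X$ indexed by $A$. Under $\mathrm{SR}(\kappa,K)$, the Cauchy–Schwarz inequality gives
$$|(\Omega y)_H|_2\le\kappa|y|_2\qquad\text{if $y$ is $Ks$-sparse and }|H|\le Ks.\tag{4}$$

Suppose that $\sum_Ae^{-\ell(A)}\le1$ over a family of sets of size at most $2s$. For $\delta>0$ we have $\mathbf E\exp\big(|P_A\xi|_2^2/(2+2\delta)\big)\le(1+1/\delta)^s$. By Jensen's inequality, any random member $\hat A$ of the family therefore satisfies
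$$\mathbf E|P_{\hat A}\xi|_2^2\le2(1+\delta)\big(\mathbf E\ell(\hat A)+s\log(1+1/\delta)\big).\tag{5}$$

Given a prior, write $\mathsf D(G)$ and $\mathsf r(G)$ for the quadratic and Hamming Bayes risks when a random variable $G$ is observed. Let $Y_t=tX\theta+B_t$, where $B$ is an independent Brownian motion, so that $D(t)=\mathsf D(Y_t)$. The function $D$ is nonincreasing, and $I(t)=\frac12\int_0^tD$ by [8]. For $0\le t<t'$ and any $W$ jointly distributed with $(\theta,Y_t)$,
$$\frac{t'-t}2D(t')\le I(t')-I(t)\le I(\theta;W\mid Y_t)+\frac{t'-t}2\mathsf D(Y_t,W).\tag{6}$$
For the right inequality, take $B_{t'}-B_t$ independent of $(\theta,Y_t,W)$ and use the chain rule. Conditionally on $(Y_t,W)$, the information in $Y_{t'}-Y_t$ is at most the last term of (6).

### Four lemmas

The first lemma enlarges a given part of a sparse vector until it is almost orthogonal to the rest, at a cost in information of $O(s)$. It combines an energy increment argument with a tail bound familiar from compressed sensing.

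**Lemma A.1.** *For $\delta\in(0,1/2]$ there is $K_0=K_0(\delta,\kappa)$ such that the following holds under $\mathrm{SR}(\kappa,K_0)$. For each $N$ with $|N|\le2s$ there is a family $\mathcal A(N)$ of at most $e^{K_0s}$ sets of size at most $2s$. For every $2s$-sparse $u$, it contains a set $A=A(u,N)$ with*
$$N\cap S(u)\subseteq A\subseteq S(u),\qquad|\langle u_A,u-u_A\rangle|\le\delta\|u\|^2.\tag{7}$$
*Moreover, let $(u,N)$ be random, with finitely many values and $\mathbf E\|u\|^2=2D$. Put $w=u_A$, $v=u-w$ and*
$$\hat w=Xw+\Big(\frac{\delta D}{2s}\Big)^{1/2}P_A\zeta,$$
*with an independent $\zeta\sim\mathcal N(0,I_n)$. Then*
$$\mathbf E\|w\|^2+\mathbf E\|v\|^2\le4D,\qquad\mathbf E|\hat w-Xw|_2^2\le\delta D,\qquad I(u;\hat w\mid N)\le K_0s.\tag{8}$$

*Proof.* Let $m=\lceil3\kappa^2/\delta\rceil$. For each $A$ with $|A|\le2s$, fix a $(1/m)$-net of the Euclidean unit ball of $\mathbb R^A$ with at most $(3m)^{2s}$ points. For $z$ in this net, let $H(z)$ index the $2m^2s$ largest values of $|(\Omega z)_j|$, or all of them if $d$ is smaller.

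The *children* of $A$ are the sets $A\cup B$ of size at most $2s$, where $B\subseteq H(z)$ for some $z$ in the net. Let $\mathcal A(N)$ consist of the subsets of $N$ and their descendants over $m^2$ generations. Each set has at most $(3m)^{2s}4^{m^2s}$ children, so $\log|\mathcal A(N)|\le C(m)s$.

Assume $|u|_2=1$ and put $A_0=N\cap S(u)$. Given $A_k$, take a net point $z_k$ within $1/m$ of $u_{A_k}$, and set $A_{k+1}=A_k\cup(H(z_k)\cap S(u))$. For some $k<m^2$ we have $|u_{A_{k+1}\setminus A_k}|_2\le1/m$. Write
$$\langle u_{A_k},u-u_{A_k}\rangle=\langle u_{A_k}-z_k,u-u_{A_k}\rangle+\langle z_k,u_{A_{k+1}\setminus A_k}\rangle+\langle z_k,u-u_{A_{k+1}}\rangle .$$
The first two terms are at most $\kappa/m$ in absolute value. So is the third, because $|u|_1\le\sqrt{2s}$ and, by (4), $|(\Omega z_k)_j|\le\kappa/(m\sqrt{2s})$ outside $H(z_k)$. Since $\|u\|^2\ge1/\kappa$, this proves (7) with $A=A_k$.

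By (7), $\|w\|^2+\|v\|^2\le2\|u\|^2$. The second bound in (8) is immediate. Given $(N,A)$, the vector $\hat w$ is the output of a Gaussian channel of dimension at most $2s$. The capacity formula and Jensen's inequality give
$$I(u;\hat w\mid N)\le C(m)s+s\log(1+4/\delta).\qquad\square$$

The second lemma compares $\theta$ with a draw from the posterior, a standard device for planted models (cf. [14]).

**Lemma A.2.** *Let $\delta$, $K_0$ and $X$ be as in Lemma A.1. Let $\theta,\theta'$ be conditionally i.i.d. given $Y$, and put $D=\mathsf D(Y)$. Apply Lemma A.1 with $u=\theta'-\theta$ and $N=S(\theta)$. Then $v$ is a restriction of $\theta'$, and*
$$\sigma\mathbf E\,\xi^\top Xv\ge D-e,\qquad\mathbf E\|v\|^2\le D+e,\qquad\text{where } e=3\delta D+9(K_0+1)\sigma^2s/\delta .$$

*Proof.* The vector $v$ vanishes on $S(\theta)$, so it is a restriction of $\theta'$. Put $\xi'=(Y-X\theta')/\sigma$. The pairs $(\theta,\xi)$ and $(\theta',\xi')$ are exchangeable, and $\sigma(\xi-\xi')=Xu$. Hence $\sigma\mathbf E\,\xi^\top Xu=\frac12\mathbf E\|u\|^2=D$. The quantity $\alpha=\sigma\mathbf E\,\xi^\top Xv$ thus has two expressions:
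$$\alpha=D-\sigma\mathbf E\,\xi^\top Xw,\qquad\alpha=\mathbf E\|v\|^2+\mathbf E\langle w,v\rangle+\sigma\mathbf E\,\xi'^\top Xv .$$

The family $\mathcal A(S(\theta))$ is independent of $\xi$, so (5) gives $\mathbf E|P_A\xi|_2^2\le4(K_0+1)s$. Since $\xi'$ is independent of $\theta'$, we have $\mathbf E|P_{S(\theta')}\xi'|_2^2\le s$. By (8),
$$\sigma|\mathbf E\,\xi^\top Xw|+\sigma|\mathbf E\,\xi'^\top Xv|\le6\sigma\sqrt{(K_0+1)sD}\le\delta D+9(K_0+1)\sigma^2s/\delta .$$
Finally, $|\mathbf E\langle w,v\rangle|\le2\delta D$ by (7). $\square$

The third lemma writes any prior as a mixture of sub-Gaussian priors. It is a reading of the classical optimality conditions for the rate–distortion problem [3].

**Lemma A.3.** *The infimum in $J(t)$ is attained by a finitely valued $V$ such that, given $V$, the law of $\theta$ is $t^{-1/2}$-sub-Gaussian and $X\theta$ has mean $V$.*

*Proof.* Put $k(\theta,x)=\exp(-t|X\theta-x|_2^2/2)$ and $Z_\nu(\theta)=\int k(\theta,x)\,\nu(dx)$. By the Gibbs variational formula, any $V$ with law $\nu$ has cost at least $-\mathbf E\log Z_\nu(\theta)$.

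Minimize the latter over $\nu$. By projection, we may restrict $\nu$ to the convex hull of the points $X\theta$. By compactness and Carathéodory's theorem, there is a finitely supported minimizer $\nu$. Perturbing it towards a point mass at $x$ gives
$$g(x):=\mathbf E\big[k(\theta,x)/Z_\nu(\theta)\big]\le1\qquad\text{for all }x\in\mathbb R^n .$$
Since $\int g\,d\nu=1$, we have $g=1$ on the support of $\nu$.

Give $(\theta,V)$ the law $\pi(\theta)\nu(x)k(\theta,x)/Z_\nu(\theta)$. Its marginals are $\pi$ and $\nu$, and its cost is $-\mathbf E\log Z_\nu(\theta)$, so it is optimal. For $x$ in the support of $\nu$ and all $z$,
$$\mathbf E\big[e^{z^\top(X\theta-x)}\mid V=x\big]=g(x+z/t)\,e^{|z|_2^2/(2t)}\le e^{|z|_2^2/(2t)} .$$
Letting $z\to0$ shows that the conditional mean is $x$. $\square$

The last lemma passes from the quadratic loss to the Hamming loss.

**Lemma A.4.** *Let $\delta$, $K_0$ and $X$ be as in Lemma A.1, and let the prior be supported on $\Theta_d(s,a)$. Let $G,Z$ be random variables such that*
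$$\mathsf D(G)-\mathsf D(G,Z,W)\le\Delta\quad\text{for every $W$ with }I(\theta;W\mid G,Z)\le K_0s .$$
*Then $\mathsf r(G)\le\mathsf r(G,Z)+10\kappa a^{-2}\big(\delta\,\mathsf D(G)+\Delta/\delta\big)$.*

*Proof.* First note that
$$\mathsf D(G)-\mathsf D(G,W)\le\Delta\quad\text{whenever }I(\theta;W\mid G)\le K_0s.\tag{9}$$
Indeed, we may take $W$ independent of $Z$ given $(\theta,G)$, and then $I(\theta;W\mid G,Z)\le I(\theta;W\mid G)$.

Put $D=\mathsf D(G)$ and $\mu=\mathbf E[X\theta\mid G]$. Let $N=\{j:\mathbf P(\theta_j\ne0\mid G,Z)>1/2\}$ be the Bayes selected set. It has at most $2s$ elements. Given $G$, draw $\theta'$ from the posterior, independently of $(\theta,Z)$. Apply Lemma A.1 to $u=\theta-\theta'$ and $N$.

Both $I(\theta;\hat w\mid G,Z)$ and $I(\theta';Z,\hat w\mid G)$ are at most $I(u;\hat w\mid N)\le K_0s$. Use the hypothesis for $\theta$, and (9) for $\theta'$. They show that the conditional means of $X\theta-\mu$ and $X\theta'-\mu$ given $(G,Z,\hat w)$ have second moments at most $\Delta$. Since $\mathbf E|\hat w|_2^2\le5D$,
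$$\mathbf E\|w\|^2\le\mathbf E\,\hat w^\top Xu+2\delta D\le2\sqrt{5D\Delta}+2\delta D\le5(\delta D+\Delta/\delta).$$

Write $S=S(\theta)$, $S'=S(\theta')$ and $q_j=\mathbf P(j\in S\mid G)$. As $\min\{1,(1-q)/q\}\le2(1-q)$,
$$\mathsf r(G)=\mathbf E\sum_{j\in S}\min\Big\{1,\frac{1-q_j}{q_j}\Big\}\le\mathbf E|S\setminus N|+2\,\mathbf E|(S\cap N)\setminus S'| .$$
The first term is at most $\mathsf r(G,Z)$. On $(S\cap N)\setminus S'$ we have $|w_j|\ge a$, so the second is at most $2\kappa a^{-2}\mathbf E\|w\|^2$. $\square$

### Proofs of the nonasymptotic results

**Proof of Theorem 3.1.** Use Lemma A.2 with $\sigma^{-2}=t$ and $\delta=\varepsilon/7$. Given $\theta$, the vector $\xi$ is standard Gaussian, and $v$ is a function of $(\theta,\theta')$. The Donsker–Varadhan inequality gives
$$I(\theta';Y\mid\theta)\ge\mathbf E\Big[\frac{\xi^\top Xv}\sigma-\frac{\|v\|^2}{2\sigma^2}\Big]\ge\frac t2(D-3e).$$
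Since $\theta$ and $\theta'$ are independent given $Y$, we have $I(t)=I(\theta';\theta)+I(\theta';Y\mid\theta)$.

Take $V=X\theta+\hat w$ as a reproduction of $X\theta'$. By (8),
$$I(\theta';V)\le I(\theta';\theta)+K_0s\le I(t)-\frac t2(D-3e)+K_0s,$$
and $\mathbf E|X\theta'-V|_2^2\le D+e+\delta D$. Therefore
$$J(t')\le I(t)-\frac{t-t'}2D+2te+\frac{\delta tD}2+K_0s,$$
which implies (2). The last assertion of the theorem follows from (2) and from (6) on the interval $[0,t]$. $\square$

Below, $K_1$ denotes the constant of Theorem 3.1 when its accuracy parameter is $\delta_1$.

**Proof of Theorem 3.2.** Put $t=\sigma^{-2}$, $t_1=(1-\varepsilon)^{-2}t$ and $D_0=\operatorname{var}(\pi)$. Then $t_1-t\ge\varepsilon t_1$. For any square-integrable $V$, apply the Donsker–Varadhan inequality and (3), conditionally on $V$, with $z=t_1(V-c)$. This gives
$$I(\theta;V)+\frac{t_1}2\mathbf E|X\theta-V|_2^2\ge\frac{t_1}2\mathbf E|X\theta-c|_2^2-b .$$
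Hence $J(t_1)\ge t_1D_0/2-b$. By (2) and the bound $I(t)\le tD_0/2$,
$$I(t_1)-I(t)\ge\frac{t_1-t}2D_0-\delta_1t_1D_0-K_1s-b .$$
Combining this with (6), we obtain for every $W$
$$D_0-\mathsf D(Y_t,W)\le\frac2\varepsilon\Big[\delta_1D_0+\sigma^2\big(K_1s+b+I(\theta;W\mid Y_t)\big)\Big].$$
A constant $W$ and $\delta_1\le\varepsilon^2/2$ give the quadratic bound. For the Hamming bound, apply Lemma A.4 with $G$ constant and $Z=Y_t$, taking $\delta=\varepsilon/(20\kappa)$ and $\delta_1=\varepsilon\delta^2/2$. $\square$

**Proof of Theorem 2.1.** The lower bounds follow from Theorem 3.2 with $b=0$.

For the upper bounds, fix any prior on $\Theta$. Put $\tau=(1+\varepsilon)\sigma$, $t=\sigma^{-2}$ and $t_1=\tau^{-2}$. Then $t-t_1\ge\varepsilon t$. Let $V$ be given by Lemma A.3 at $t_1$, with $(\theta,V)$ independent of $B$. The conditional laws of $\theta$ given $V$ are $\tau$-sub-Gaussian priors on $\Theta$, so
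$$\mathsf D(V)\le\Psi_2(\tau),\qquad\mathsf r(V)\le\Psi(\tau).$$
For all $x\ge0$,
$$I(x)\le I(\theta;V,Y_x)\le I(\theta;V)+\frac x2\mathsf D(V)=J(t_1)+\frac{x-t_1}2\mathsf D(V).\tag{10}$$

(i) Take $x=t$ in (10) and $t'=t_1$ in (2). We get
$$(1-2\delta_1/\varepsilon)D(t)\le\Psi_2(\tau)+2K_1\sigma^2s/\varepsilon .$$
Choosing $\delta_1=\varepsilon^2/4$ and taking the supremum over priors proves the claim.

(ii) Put $D_1=D(t_1)$. The quantity $I(\theta;V\mid Y_x)=I(\theta;V)-I(V;Y_x)$ is nonincreasing in $x$. Thus (10) and (2), both at $t_1$, give
$$I(\theta;V\mid Y_x)\le J(t_1)-I(t_1)\le\delta_1t_1D_1+K_1s\qquad\text{for }x\ge t_1 .$$

Divide $[t_1,t]$ into $q$ equal intervals. One of them, say $[x,x']$, satisfies $D(x)-D(x')\le D_1/q$. Apply (6) on this interval with side information $(V,W)$. It shows that the hypothesis of Lemma A.4 holds with $G=Y_x$, $Z=V$ and
$$\Delta=\frac{D_1}q+\frac{2q}\varepsilon\big[\delta_1D_1+(K_0+K_1)\sigma^2s\big].$$
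Consequently,
$$\mathsf r(Y_t)\le\mathsf r(Y_x)\le\Psi(\tau)+10\kappa a^{-2}(\delta D_1+\Delta/\delta).$$

Choose first $\delta$, then $q$, then $\delta_1$, depending only on $(\varepsilon,\kappa)$, so that the last term is at most $a^{-2}(\varepsilon D_1/2+K'\sigma^2s)$. Part (i), with accuracy $1/3$, gives
$$D_1\le Q(3\sigma/2)\le\tfrac43\Psi_2(2\sigma)+K''\sigma^2s .$$
Taking the supremum over priors completes the proof. $\square$

### Proofs of the asymptotic results

For Theorem 4.1, put $L=\log(d/s)$ and $\lambda_*=a_*^2/(2\sigma^2)$. Since $\kappa^{-1}\le\omega_j\le\kappa$, we have $L/\kappa\le\lambda_*\le\kappa L$.

For fixed $\beta>0$, let $\Gamma_\beta$ be the graph on $\{1,\dots,d\}$ that joins $i\ne j$ when $|\Omega_{ij}|>\beta$. By (4), its degrees are at most $\kappa^2/\beta^2$ for large $d$.

**Lemma A.5.** *Under the assumptions of Theorem 4.1, there are numbers $\ell(A)$, $|A|\le s$, such that $\sum_Ae^{-\ell(A)}\le1$ and*
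$$\ell(S(v))\le\lambda_*\|v\|^2+o(sL)\qquad\text{uniformly over }v\in\Theta(s,1).$$

*Proof.* Fix a small $\delta$ with $1/\delta$ an integer. It suffices to give a prefix description of $S(v)$ whose length in nats is at most $\lambda_*\|v\|^2+O(\delta)sL+O_\delta(s)$.

Any support can be described in $sL+O(s)$ nats, which settles the case $\|v\|^2\ge\kappa s$. Otherwise $|v|_2^2\le\kappa^2s$. Round the components of $v$ towards zero to $\delta\mathbb Z$. This preserves the support and the class, and changes $\|v\|^2$ by $O(\delta)s$.

*Step 1: components.* Put $b=\delta^4/24$ and $\beta=b\delta^2$. Split $S(v)$ into its connected components in $\Gamma_\beta$. Call a component $C$ *small* if $|v_C|_2^2\le1/\delta$, and *large* otherwise. There are at most $\kappa^2\delta s$ large components. Let $y_1$ be the restriction of $v$ to their union. Small components satisfy $|v_C|_1\le1/\delta$, so two distinct ones satisfy $|\langle v_C,v_{C'}\rangle|\le b$.

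For a collection $F$ of small components, put $v_F=\sum_{C\in F}v_C$. Choose $F$ to maximize
$$\|v\|^2-\|v-v_F\|^2-\sum_{C\in F}\|v_C\|^2+\delta|F| .$$
Comparison with the empty collection gives
$$\sum_{C\in F}\|v_C\|^2\le\|v\|^2+\delta s.\tag{11}$$
Let $G$ be the collection of the other small components. For $C\in G$, comparison with $F\cup\{C\}$ gives $\langle v_C,v-v_F-v_C\rangle\le-\delta/2$. Hence either $|\langle v_C,y_1\rangle|\ge\delta/4$, or
$$\Big|\sum_{C'\in G\setminus\{C\}}\langle v_C,v_{C'}\rangle\Big|\ge\delta/4.\tag{12}$$

*Step 2: a small sample locates most of $G$.* Form $T\subseteq G$ by including each component independently with probability $\delta$. Put $Z_C=\sum_{C'\in T\setminus\{C\}}\langle v_C,v_{C'}\rangle$, and let $\nu^2$ be its variance.

Under (12), we have $|\mathbf EZ_C|\ge\delta^2/4$, and we claim that $\mathbf P(|Z_C|\le b)\le\delta$. If $\nu^2\le\delta^5/64$, this follows from Chebyshev's inequality. Otherwise, the Berry–Esseen inequality bounds the probability by $3b/\nu\le\delta$.

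Call $C\in G$ *exceptional* if it belongs to $T$, or if it satisfies both (12) and $|Z_C|\le b$. Fix a realization with at most $2\delta s$ exceptional components, and put $y_2=v_T$. Every other $C\in G$ satisfies $\max_i|\langle v_C,y_i\rangle|\ge b$. It therefore meets the set
$$H=\{j:\ \max_i|(\Omega y_i)_j|\ge b\delta\}.$$
By (4) and $K_d\to\infty$, we have $|H|=O_\delta(s)$.

*Step 3: the description.* A union of components is determined by one root in each and $O_\delta(s)$ further nats. Indeed, explore $\Gamma_\beta$ from the roots and record which neighbors belong to the union.

First describe the large components, the collection $T$ and the other exceptional components. They have $O(\delta)s$ roots, so this costs $O(\delta)sL+O_\delta(s)$. Next give the values of $y_1$ and $y_2$. These are points of a $\delta$-lattice in a ball of radius $\kappa\sqrt s$ and dimension at most $s$, so they cost $O_\delta(s)$. Now $H$ is known, and the rest of $G$ costs $O_\delta(s)$ if its roots are taken in $H$.

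It remains to describe the set $U$ of roots of $F$. By the definition of $\lambda_*$,
$$\sum_je^{-(1+\delta)\lambda_*\omega_j}\le\sum_k\min(1,s/k)^{1+\delta}\le(1+1/\delta)s .$$
Hence the lengths $(1+\delta)\lambda_*\sum_{j\in U}\omega_j+(1+1/\delta)s$ satisfy Kraft's inequality over all $U$. The root $j$ of a component $C$ has $\omega_j\le\|v_C\|^2$. The lemma now follows from (11). $\square$

**Proof of Theorem 4.1.** (i) The class shrinks as $a$ grows, so assume $a=(1+\varepsilon)a_*$. Take any prior and use Lemma A.2. Since
$$2\sigma\xi^\top Xv\le\|v\|^2+\sigma^2|P_{S(v)}\xi|_2^2,$$
we have $D-3e\le\sigma^2\mathbf E|P_{S(v)}\xi|_2^2$. The vector $v/a$ belongs to $\Theta(s,1)$. By (5) and Lemma A.5,
$$D-3e\le\frac{1+\delta}{(1+\varepsilon)^2}(D+e)+o(\sigma^2sL).$$
Recall that $e=3\delta D+O_\delta(\sigma^2s)$. For a small fixed $\delta$ it follows that $D=o(\sigma^2sL)=o(a^2s)$, uniformly over priors. Selecting the support of $\theta'$ has Hamming risk at most $2\kappa D/a^2=o(s)$.

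(ii) Let $u^{(j)}$ attain $\omega_j$, and call it a *pattern*. Then
$$|S(u^{(j)})|\le|u^{(j)}|_1\le|u^{(j)}|_2^2\le\kappa^2 .$$
Its support is connected in $\Gamma_\beta$ for $\beta=1/(4\kappa^5)$. Otherwise, keeping only the component of $j$ would lower the energy by at least $\kappa^{-1}-2\beta\kappa^4>0$. Thus each coordinate belongs to a bounded number of patterns.

Let $k$ attain the maximum in the definition of $a_*$. Then $\log(k/s)\ge L/\kappa^2\to\infty$. For some $c=c(\kappa)>0$, we can find $ck$ patterns of energy at most $\omega_{(k)}$ whose supports are disjoint and have a common size $m\le\kappa^2$. Form $\lfloor s/m\rfloor$ groups of $N$ of these patterns, with $\log N\sim\log(k/s)$. Choose one pattern uniformly and independently in each group, and let $\theta$ be $a$ times their sum.

When selecting within one group, reveal the choices in the others and subtract their contribution from $Y$. This can only lower the Bayes risk. The posterior probability of the true pattern is then $\mathcal L/(N\bar{\mathcal L})$. Here $\mathcal L$ is its likelihood ratio against pure noise, and $\bar{\mathcal L}$ is the average of these ratios over the group.

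Given the true pattern, $\log\mathcal L\sim\mathcal N(E/2,E)$ with $E\le2(1-\varepsilon)^2\log(k/s)$. Thus $\mathcal L/N\to0$ in probability. Also $\mathbf P(\bar{\mathcal L}\le x)\le x$ for all $x>0$. The Bayes selector therefore misses the true pattern with probability $1-o(1)$, uniformly over groups. Hence $R(\sigma)\ge(1-o(1))s$. The zero selector gives $R(\sigma)\le s$. $\square$

**Proof of Theorem 4.2.** Suppose $\Lambda>1$. For some $\gamma,\varepsilon>0$ and along a subsequence, there are $\gamma s$-separated sets $F$ with $\log|F|\ge(1+\varepsilon)\operatorname{rad}^2(F)/(2\sigma^2)$. Separation gives $\operatorname{rad}^2(F)\ge\gamma a^2s/(4\kappa)$, so $\log|F|\to\infty$. Under the uniform prior on $F$, the mutual information is at most $\operatorname{rad}^2(F)/(2\sigma^2)$. By Fano's inequality, every selector has loss at least $\gamma s/2$ with probability bounded away from zero.

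Conversely, suppose that $R(\sigma)\ge2c_0s$ along a subsequence, with $c_0>0$. We show that $\Lambda\ge1$. Fix a small $\varepsilon$ and put $\tau=(1+\varepsilon)\sigma$. Theorem 2.1 provides $\tau$-sub-Gaussian priors with $h(\pi)\ge c_0s$. Comparing two independent draws gives $\operatorname{var}(\pi)\ge a^2h(\pi)/(2\kappa)$.

Thus $\rho=\|\theta-\mathbf E\theta\|/(a\sqrt s)$ is bounded, and $\mathbf E\rho^2$ is bounded away from zero. For fixed $\gamma>0$, some shell $\{r\le\rho\le r+\gamma\}$ has prior mass at least $c(\gamma)>0$, with $r$ bounded below by a positive constant independent of $\gamma$. Let $F$ be a maximal $\gamma s$-separated subset of the support of $\pi$ in this shell.

Each $\theta$ in the shell has fewer than $\gamma s$ nonzero components outside the support of some $\theta_0\in F$. Round its components on that support to $\gamma a\mathbb Z$. This covers the shell by $|F|e^{O_\gamma(s)}$ subsets of $\|\cdot\|$-diameter at most $\gamma'a\sqrt s$, where $\gamma'=O(\sqrt\gamma)$.

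The image of each subset under $X$ lies in a half-space at distance $(r-\gamma')a\sqrt s$ from $\mathbf EX\theta$. By sub-Gaussianity, its mass is at most $\exp\big(-(r-\gamma')^2a^2s/(2\tau^2)\big)$. Therefore
$$\log|F|\ge\frac{(r-\gamma')^2a^2s}{2\tau^2}-O_\gamma(s),\qquad\operatorname{rad}(F)\le(r+\gamma)a\sqrt s .$$
Letting $d\to\infty$, then $\gamma\to0$, then $\varepsilon\to0$, we obtain $\Lambda\ge1$. $\square$

**Proof of Theorem 4.3.** *Lower bound.* Put $\lambda_1=(1+\varepsilon)\lambda$, $\tau^2=a^2/(2\lambda_1)$ and $\gamma=\lambda_1^{-1/4}$. Let $T$ be a smallest $\lambda_1$-core, with its random set $S$. Take $\theta=a\mathbf 1_S$ and $c=a\mathbf 1_T$. For large $d$, this prior has $h(\pi)=m(\lambda_1)$ and $\operatorname{var}(\pi)\le a^2s$.

Given $z$, let $H=\{j\notin T:\ z_j>\gamma a/\tau^2\}$. Then $|H|\le\gamma^2\tau^2|z|_2^2/2$. The coordinates outside $H$ contribute at most $2\gamma\lambda_1s$ to $z^\top(\theta-c)$. Since $az_j-\lambda_1\le\tau^2z_j^2/2$,
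$$\mathbf E\,e^{z^\top(\theta-c)}\le e^{2\gamma\lambda_1s}\sum_{U\subseteq H}\prod_{j\in U}e^{az_j-\lambda_1}\le\exp\Big(2\gamma\lambda_1s+(1+\gamma^2)\frac{\tau^2|z|_2^2}2\Big).$$
Theorem 3.2 applies with an arbitrarily small accuracy parameter and with $\sigma^2b=o(a^2s)$. It gives the lower bound.

*Upper bound.* Fix a small $\varepsilon'>0$ such that $\tau=(1+\varepsilon')\sigma$ satisfies $\lambda_2:=a^2/(2\tau^2)\ge(1-\varepsilon/2)\lambda$. By Theorem 2.1, it suffices to show that every $\tau$-sub-Gaussian prior has
$$h(\pi)\le m((1-\varepsilon)\lambda)+\varepsilon's+o(s).$$

We have $a^2p_j(1-p_j)\le\operatorname{Var}\theta_j\le\tau^2$, so $\min(p_j,1-p_j)\le1/\lambda_2$. Let $B=\{j:p_j>1/2\}$ and $S=S(\theta)$. Then $|B|\le2s$ and $h(\pi)\le\mathbf E|S\setminus B|+o(s)$. Outside $B$ we have $\mathbf E\theta_j\le Ma/\lambda_2$. For large $d$, the Chernoff bound for $\sum_{j\in U}\theta_j$ gives
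$$\pi(U\subseteq S)\le e^{-(1-2\varepsilon/3)\lambda|U|}\qquad\text{if }U\cap B=\emptyset.\tag{13}$$

With probability at least $\varepsilon'$, we have $|S\setminus B|\ge\mathbf E|S\setminus B|-\varepsilon's$. Hence some $T\subseteq B$ satisfies
$$s-|T|\ge\mathbf E|S\setminus B|-\varepsilon's,\qquad\pi(S\cap B=T)\ge\varepsilon'4^{-s}.$$
Let $\mu$ be the law of $S$ given $S\cap B=T$. As in [2], take a set $U$ disjoint from $T$ that is maximal subject to $\mu(U\subseteq S)\ge e^{-(1-\varepsilon)\lambda|U|}$. Then $U$ is disjoint from $B$, and (13) gives $|U|=O(s/\lambda)=o(s)$. By maximality, $\mu$ conditioned on $U\subseteq S$ makes $T\cup U$ a $(1-\varepsilon)\lambda$-core. Thus $m((1-\varepsilon)\lambda)\ge s-|T|-o(s)$, as required. $\square$
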